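\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\esp}{\mathrm{e}}

\begin{document}
\title{{\bf A barrelled $B_r$-complete space which is not $B$-complete, with an application to topological $\wt{\C}$-modules}}
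\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a complete barrelled space $E$ such that every linear map with closed graph from a barrelled space into $E$ is continuous, although some continuous linear map of $E$ onto a Hausdorff Baire space is not open. Over the real or complex numbers $E$ is a nuclear Montel space which is $B_r$-complete and not $B$-complete. Thus Pt\'ak's problem has a negative answer within the class of barrelled spaces. The construction needs no axioms beyond ZFC and also works over complete non-archimedean fields. As an application we obtain a complete barrelled infra-s module over the Colombeau generalized numbers which is not an s-module.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
For Fr\'echet spaces the open mapping theorem follows from the closed graph theorem by factoring out the kernel and inverting. Beyond metrizable spaces the passage to the quotient is a delicate step, and the two theorems lead to two classes of spaces. In Pt\'ak's theory \cite{Ptak:58} these are the $B_r$-complete and the $B$-complete spaces. A linear map with closed graph from a barrelled space into a $B_r$-complete space is continuous, while a continuous linear map of a $B$-complete space onto a Hausdorff barrelled space is open. The work of K\=omura, Adasch and Valdivia \cite{Komura:62,Adasch:70,Valdivia:71} identified the largest class of range spaces for this closed graph theorem, the infra-s spaces. Its counterpart for the open mapping theorem is the class of s-spaces, all of whose Hausdorff quotients are infra-s. The same pair of classes appears in the theory without convexity conditions \cite{AEK:78} and in Garetto's theory \cite{Garetto:09} of topological modules over the ring $\wt{\C}$ of Colombeau generalized numbers.

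The basic question in all these settings is whether the two classes differ. Pt\'ak's problem, whether every $B_r$-complete space is $B$-complete, was answered in the negative by Valdivia \cite{Valdivia:84} in 1984. To the best of our knowledge, however, no barrelled example was known. The barrelled case has a particularly simple meaning. For barrelled locally convex spaces, infra-s is the same as $B_r$-complete and s is the same as $B$-complete (see \cite[\S 34]{Koethe:79} and \cite[Chapter 7]{PCB:87}). One is therefore asking whether the isomorphism theorem implies the homomorphism theorem: if all continuous linear bijections of a barrelled space $E$ onto Hausdorff barrelled spaces are open, is the same true of all continuous linear surjections? The classical barrelled spaces which fail to be $B$-complete do not decide the matter. For instance, $\mathcal{D}(\Omega)$ and $(\bigoplus_n\ell^2)\times\prod_n\ell^2$ are not even $B_r$-complete \cite{Valdivia:77,Valdivia:75}.

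In this paper we settle the barrelled case. Our main result, Theorem \ref{theorem_main}, reads as follows.
\begin{quote}
\emph{There exists a complete, nuclear, ultrabornological Montel space which is $B_r$-complete and has an incomplete Hausdorff quotient. In particular it is barrelled and not $B$-complete.}
\end{quote}
The same construction separates the two classes for barrelled topological vector spaces without convexity conditions and for barrelled $\wt{\C}$-modules.

The material is arranged as follows.

Section \ref{section_F} contains the combinatorial core. We construct a complete space $F$, with a base of neighborhoods of the origin consisting of linear subspaces, in which every dense linear subspace is sequentially dense (Theorem \ref{theorem_dense}). At the same time $F$ has a non-discrete closed subspace $M$ in which all convergent sequences are eventually constant. The definition of $F$ uses paths between countable ordinals, a simple variant of Todorcevic's walks \cite{Todorcevic:87}. The idea of twisting a countable product of discrete groups by a coherent family on $\omega_1$ comes from the non-vanishing theorems for derived limits of Prasolov \cite{Prasolov:05} and of Bergfalk and Lambie-Hanson \cite{BLH:25}. The additional point here is to let each discrete factor contain full uncountable products. This permits the diagonal argument of Lemma \ref{lemma_diagonal}, which applies to an arbitrary dense subspace.

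Section \ref{section_E} studies the dual $E$ of $F$, with the topology of uniform convergence on null sequences. We show that $E$ is complete and barrelled. The sequential density theorem gives the closed graph theorem for maps into $E$. Restriction to $M$ exhibits the space of countably supported functions on $\omega_1$ as a quotient of $E$, and this makes the open mapping theorem fail.

In Section \ref{section_appl} we draw the consequences for locally convex spaces. We then apply Section \ref{section_E} to a residue field of $\wt{\C}$ and deduce that the classes of infra-s and s-$\wt{\C}$-modules introduced in \cite{Garetto:09} are different, even among complete barrelled locally convex modules. An appendix supplies proofs of the standard facts about $\omega_1$ which are used along the way.

\section{A linearly topologized space whose dense subspaces are sequentially dense}
\label{section_F}
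In this section $\K$ is an arbitrary field, and no topology on it is involved. We put $\N=\{0,1,2,\dots\}$. The letters $\alpha,\beta,\gamma,\delta,\xi$ denote countable ordinals, and an ordinal is identified with the set of its predecessors. We shall use the usual closing-off principle: if a countable set $\Phi(A)\subseteq\omega_1$ is attached to every finite set $A\subseteq\omega_1$, then there are arbitrarily large $\delta<\omega_1$ such that $\Phi(A)\subseteq\delta$ for all finite $A\subseteq\delta$.

\subsection{Definitions and first properties}
Let $p:\omega_1\setminus\{0\}\to\omega_1$ satisfy $p(\beta)<\beta$ for all $\beta>0$. The \emph{$p$-path} of $\beta$ is the finite sequence $\beta>p(\beta)>p(p(\beta))>\dots>0$. By Proposition \ref{prop_paths} of the appendix we can fix a sequence $(p_n)_{n\in\N}$ of such maps, and numbers $\ell(\alpha,\beta)\in\N$ for $\alpha\le\beta$, such that
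\begin{equation}
\label{eq_paths}
\alpha\ \text{lies on the $p_n$-path of}\ \beta\ \text{for all}\ n\ge\ell(\alpha,\beta).
\end{equation}
We write $C_n(\beta)$ for the set of nonzero terms of the $p_n$-path of $\beta$.

Let $M$ be the space of finitely supported functions $\omega_1\to\K$, with canonical basis $(u_\xi)_{\xi<\omega_1}$. We put
\[
M[\alpha,\beta):=\operatorname{span}\{u_\xi:\ \alpha\le\xi<\beta\},\qquad\qquad M_\beta:=M[0,\beta),
\]
and denote the coordinate projection onto $M_\beta$ by $m\mapsto m|_\beta$. Every $M_\beta$ has countable dimension. Note that a function on $\omega_1$ whose support meets every countable ordinal in a finite set belongs to $M$.

\begin{definition}
\label{def_G}
We denote by $G_n^\alpha$ the space of all families $h=(h(\delta))_{0<\delta<\omega_1}$ such that
\[
h(\delta)\in M[p_n(\delta),\delta)\ \text{for all}\ \delta,\qquad\qquad h(\delta)=0\ \text{whenever}\ p_n(\delta)\ge\alpha.
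\]
We set $G_n:=\bigcup_\alpha G_n^\alpha$, $G:=\prod_nG_n$ and $G^\alpha:=\prod_nG_n^\alpha$. For $g=(g_n)_n\in G$ we put
\[
S_{n,\beta}(g):=\sum_{\delta\in C_n(\beta)}g_n(\delta)\in M_\beta.
\]
\end{definition}
The spaces $G^\alpha$ increase with $\alpha$ and their union is $G$. It is essential that only $p_n(\delta)$, and not $\delta$, is bounded in this definition. An element of $G_n^\alpha$ may have uncountably many nonzero entries.

Let $\alpha\le\beta$ and $n\ge\ell(\alpha,\beta)$. By \eqref{eq_paths} the set $C_n(\beta)$ consists of $C_n(\alpha)$ and of ordinals $\delta$ with $p_n(\delta)\ge\alpha$. Hence, for these $n$,
\begin{equation}
\label{eq_S}
\begin{aligned}
S_{n,\beta}(g)|_\alpha&=S_{n,\alpha}(g)&&\text{for all}\ g\in G,\\
S_{n,\beta}(g)&=S_{n,\alpha}(g)&&\text{for all}\ g\in G^\alpha.
\end{aligned}
\end{equation}
Thus only the terms with $n<\ell(\alpha,\beta)$ contribute to the two sums in the next definition.

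\begin{definition}
\label{def_F}
Let $F$ be the space of all $f=(g,(y_\beta)_\beta)\in G\times\prod_{\beta<\omega_1}M_\beta$ such that
\begin{equation}
\label{eq_F}
y_\beta|_\alpha-y_\alpha=\sum_n\big(S_{n,\beta}(g)|_\alpha-S_{n,\alpha}(g)\big)\qquad\text{for all}\ \alpha\le\beta.
\end{equation}
We give $F$ the topology induced by the product of the \emph{discrete} topologies on the spaces $G_n$ and $M_\beta$. For fixed $\alpha$, we denote by $F^\alpha$ the subspace of those $f\in F$ for which $g\in G^\alpha$ and
\begin{equation}
\label{eq_Falpha}
y_\beta-y_\alpha=\sum_n\big(S_{n,\beta}(g)-S_{n,\alpha}(g)\big)\qquad\text{for all}\ \beta\ge\alpha.
\end{equation}
\end{definition}
Each equation in \eqref{eq_F} involves finitely many coordinates. So $F$ is closed in the product, and it is a complete Hausdorff topological group. We write $\pi_n(f):=g_n$ and $r_\beta(f):=y_\beta$, and we introduce the open subspaces
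\[
N_k:=\{f\in F:\ \pi_n(f)=0\ \text{for all}\ n<k\},\qquad\qquad U_{\beta,k}:=N_k\cap\ker r_\beta.
\]

\begin{proposition}
\label{prop_F}
\leavevmode
\begin{itemize}
\item[(i)] Let $\alpha\le\beta$, $k\ge\ell(\alpha,\beta)$ and $f\in N_k$. Then $r_\beta(f)|_\alpha=r_\alpha(f)$. If in addition $f\in F^\alpha$, then $r_\beta(f)=r_\alpha(f)$.
\item[(ii)] The subspaces $U_{\beta,k}$ form a base of neighborhoods of $0$ in $F$.
\item[(iii)] For fixed $\alpha$, every neighborhood of $0$ contains $F^\alpha\cap U_{\alpha,k}$ for all large $k$.
\item[(iv)] The subspaces $F^\alpha$ increase with $\alpha$, and every countable subset of $F$ is contained in one of them.
\end{itemize}
\end{proposition}
\begin{proof}
$(i)$ In \eqref{eq_F} and \eqref{eq_Falpha} the terms with $n<k$ vanish because $g_n=0$. The other terms vanish by \eqref{eq_S}.

$(ii)$ Given finitely many ordinals $\alpha_i$, take $\beta$ above all of them. By $(i)$, $U_{\beta,k}\subseteq\bigcap_i\ker r_{\alpha_i}$ for large $k$.

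$(iii)$ Fix $\beta$. For large $k$ and $f\in F^\alpha\cap U_{\alpha,k}$, assertion $(i)$ gives $r_\beta(f)=r_\alpha(f)|_\beta=0$ if $\beta\le\alpha$, and $r_\beta(f)=r_\alpha(f)=0$ if $\beta\ge\alpha$.

$(iv)$ For $\alpha\le\gamma\le\beta$, subtract the equations \eqref{eq_Falpha} for $\beta$ and $\gamma$. This shows that $F^\alpha\subseteq F^\gamma$. It remains to prove that any single $f=(g,(y_\beta)_\beta)\in F$ lies in some $F^\gamma$. Choose $\alpha$ with $g\in G^\alpha$ and put
\[
z_\beta:=y_\beta-\sum_n\big(S_{n,\beta}(g)-S_{n,\alpha}(g)\big)\in M_\beta,\qquad\beta\ge\alpha.
\]
By \eqref{eq_F} we have $z_{\beta'}|_\beta=z_\beta$ for $\alpha\le\beta\le\beta'$. The $z_\beta$ are therefore the truncations of one function on $\omega_1$, which must have finite support. So there is $\gamma\ge\alpha$ with $z_\beta=z_\gamma$ for all $\beta\ge\gamma$. This says that $f\in F^\gamma$.
\end{proof}

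We shall need two kinds of elements of $F$.
\begin{example}
\label{ex_elements}
\leavevmode
\begin{trivlist}
\item[(i)] We identify $m\in M$ with $(0,(m|_\beta)_\beta)\in F$. Then $M=\bigcap_kN_k$ and $M_\alpha\subseteq F^\alpha$. With this identification,
\begin{equation}
\label{eq_correct}
f-r_\beta(f)\in U_{\beta,k}\qquad\text{for all}\ f\in N_k.
\end{equation}
\item[(ii)] For $h\in G_n$ let $g\in G$ have $n$-th entry $h$ and all other entries $0$. Put $\iota_n(h):=(g,(S_{n,\beta}(g))_\beta)$. This defines a linear map $\iota_n:G_n\to F$ with $\iota_n(G_n^\alpha)\subseteq F^\alpha\cap N_n$.
\end{trivlist}
\end{example}

\subsection{The sequential density theorem}
\begin{theorem}
\label{theorem_dense}
If $Q$ is a dense linear subspace of $F$, then every element of $F$ is the limit of a sequence in $Q$.
\end{theorem}
By Proposition \ref{prop_F}$(iii)$, convergence inside $F^\delta$ is governed by the maps $\pi_n$ and the single map $r_\delta$. Closing off will give approximations inside $F^\delta$ with respect to each $r_\xi$ with $\xi<\delta$. The following lemma allows us to remove the remaining error in $r_\delta$ without leaving $Q\cap F^\delta$.

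\begin{lemma}
\label{lemma_diagonal}
Let $Q$ be a dense linear subspace of $F$ and put $D_{n,\delta}:=r_\delta(Q\cap F^\delta\cap N_n)$. For every $n\in\N$ and $\xi<\omega_1$ the set
\[
\Delta_{n,\xi}:=\{\delta>0:\ p_n(\delta)=\xi\ \text{and}\ M[\xi,\delta)\not\subseteq D_{n,\delta}\}
\]
is countable.
\end{lemma}
\begin{proof}
Suppose that $\Delta:=\Delta_{n,\xi}$ is uncountable. For $\delta\in\Delta$ choose $m_\delta\in M[\xi,\delta)\setminus D_{n,\delta}$. Given an arbitrary $t\in\K^\Delta$, define $h_t\in G_n^{\xi+1}$ by $h_t(\delta)=t_\delta m_\delta$ for $\delta\in\Delta$ and $h_t(\delta)=0$ otherwise. Then
\[
f_t:=\iota_n(h_t)\in F^{\xi+1}\cap N_n
\]
depends linearly on $t$. If $\delta\in\Delta$, the elements of $C_n(\delta)$ other than $\delta$ are at most $\xi$, so they are not in $\Delta$. Hence
\begin{equation}
\label{eq_ft}
r_\delta(f_t)=t_\delta m_\delta,\qquad\delta\in\Delta.
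\end{equation}
For $\beta>\xi$ and $k\ge n$ consider the subspaces
\[
\begin{aligned}
L_{\beta,k}&:=\{t\in\K^\Delta:\ f_t\in(Q\cap F^\beta)+N_k\},\\
L^0_{\beta,k}&:=\{t\in\K^\Delta:\ f_t\in(Q\cap F^\beta)+U_{\beta,k}\}.
\end{aligned}
\]
The map $t\mapsto f_t$ embeds $L_{\beta,k}/L^0_{\beta,k}$ into a quotient of $N_k/U_{\beta,k}$, and $r_\beta$ embeds $N_k/U_{\beta,k}$ into $M_\beta$. Therefore $L_{\beta,k}/L^0_{\beta,k}$ has countable dimension. We claim that
\begin{equation}
\label{eq_vanish}
t\in L^0_{\beta,k},\quad\delta\in\Delta,\quad\delta\ge\beta,\quad\ell(\beta,\delta)\le k\qquad\Longrightarrow\qquad t_\delta=0.
\end{equation}
Indeed, write $f_t=q+v$ with $q\in Q\cap F^\beta$ and $v\in U_{\beta,k}$. Then $v\in F^\beta$, and Proposition \ref{prop_F}$(i)$ gives $r_\delta(v)=r_\beta(v)=0$. Moreover $q=f_t-v\in Q\cap F^\delta\cap N_n$. By \eqref{eq_ft} we get $t_\delta m_\delta=r_\delta(q)\in D_{n,\delta}$, and so $t_\delta=0$.

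By recursion on $\beta>\xi$ we now choose integers $k_\beta\ge n$ and pairwise disjoint countably infinite sets $A_\beta\subseteq\Delta$ such that
\[
\delta\ge\beta\quad\text{and}\quad\ell(\beta,\delta)\le k_\beta\qquad\text{for all}\ \delta\in A_\beta.
\]
This is possible because at stage $\beta$ uncountably many $\delta\in\Delta$ above $\beta$ are still unused, and $\ell(\beta,\cdot)$ is constant on infinitely many of them. By \eqref{eq_vanish}, the restrictions to $A_\beta$ of the elements of $L_{\beta,k_\beta}$ form a subspace of countable dimension of $\K^{A_\beta}$. This subspace is proper, since $\K^{A_\beta}$ has uncountable dimension. As the sets $A_\beta$ are disjoint, there is a single $t\in\K^\Delta$ whose restriction to each $A_\beta$ lies outside the corresponding subspace. Thus
\[
t\notin L_{\beta,k_\beta}\qquad\text{for every}\ \beta>\xi.
\]
On the other hand $Q$ is dense, so for each $k$ there is $q_k\in Q$ with $f_t-q_k\in N_k$. By Proposition \ref{prop_F}$(iv)$ all the $q_k$ lie in one $F^\beta$ with $\beta>\xi$. For this $\beta$ we have $t\in L_{\beta,k}$ for every $k\ge n$, a contradiction.
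\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_dense}]
Let $f\in F$. For all $\xi<\omega_1$ and $k\in\N$ choose $q_{\xi,k}\in Q$ with $f-q_{\xi,k}\in U_{\xi,k}$. By Lemma \ref{lemma_diagonal}, Proposition \ref{prop_F}$(iv)$ and closing off, there is $\delta>0$ such that $f\in F^\delta$ and
\[
q_{\xi,k}\in F^\delta,\qquad\Delta_{n,\xi}\subseteq\delta\qquad\qquad\text{for all}\ \xi<\delta\ \text{and}\ k,n\in\N.
\]
Fix $n$, and put $\xi:=p_n(\delta)$, $k:=\max\{n,\ell(\xi,\delta)\}$ and $v:=f-q_{\xi,k}$. Then $v\in F^\delta\cap U_{\xi,k}$, and Proposition \ref{prop_F}$(i)$ yields $r_\delta(v)|_\xi=r_\xi(v)=0$. In other words, $r_\delta(v)\in M[\xi,\delta)$. Since $\delta\notin\Delta_{n,\xi}$, there is $q'\in Q\cap F^\delta\cap N_n$ with $r_\delta(q')=r_\delta(v)$. The element $q_n:=q_{\xi,k}+q'$ of $Q$ satisfies
\[
f-q_n=v-q'\in F^\delta\cap U_{\delta,n}.
\]
By Proposition \ref{prop_F}$(iii)$ the sequence $(q_n)_n$ converges to $f$.
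\end{proof}

\begin{remark}
The closed subspace $M$ does not inherit the property in Theorem \ref{theorem_dense}. Every countable subset of $M$ lies in one of the discrete spaces $M_\beta$, so convergent sequences in $M$ are eventually constant. Yet the hyperplane $\{m:\sum_\xi m(\xi)=0\}$ is dense in $M$. This contrast between $F$ and $M$ will separate the closed graph theorem from the open mapping theorem.
\end{remark}

\section{Closed graph and open mapping theorems for the dual space}
\label{section_E}
From now on $\K$ is $\R$, $\C$, or a field which is complete for a nontrivial non-archimedean absolute value. The space $F$ keeps the group topology of Section \ref{section_F}. For two topologies we write $\sigma\prec\tau$ if $\sigma$ is coarser than $\tau$. By a neighborhood we always mean a neighborhood of the origin.

\subsection{The dual space: definition and basic properties}
\begin{definition}
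\label{def_E}
Let $E_{\beta,k}$ be the space of all linear functionals on $F$ which vanish on $U_{\beta,k}$, and let $E:=\bigcup_{\beta,k}E_{\beta,k}$. We denote by $\tau$ the topology on $E$ defined by the seminorms
\[
\mP_\ff(x):=\sup_j|x(f_j)|,
\]
where $\ff=(f_j)_{j\in\N}$ runs through the null sequences of $F$.
\end{definition}
By Proposition \ref{prop_F}$(ii)$, $E$ is the vector space of all functionals with open kernel. If $x\in E$ and $\ff$ is a null sequence, then $x(f_j)=0$ for almost all $j$. So $\mP_\ff$ is finite and we have a linear map
\begin{equation}
\label{eq_eval}
E\to\K^{(\N)}:\ x\mapsto(x(f_j))_j
\end{equation}
into the space of finitely supported sequences. Null sequences of $F$ can be interlaced, and they can be multiplied termwise by \emph{arbitrary} scalars. In particular the sets $V_\ff:=\{x:\mP_\ff(x)\le1\}$ form a base of $\tau$-neighborhoods. The sequences $(f,0,0,\dots)$ show that all evaluations $x\mapsto x(f)$ are continuous, so $\tau$ is Hausdorff.

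\begin{proposition}
\label{prop_E}
\leavevmode
\begin{itemize}
\item[(i)] On $E_{\beta,k}$ the topology $\tau$ is that of pointwise convergence. Hence $E_{\beta,k}$ is isomorphic to a product of copies of $\K$ and is a Baire space.
\item[(ii)] Every continuous linear functional on $E$ is the evaluation at a unique element of $F$.
\item[(iii)] A linear subspace of $F$ which separates the points of $E$ is dense in $F$.
\item[(iv)] $E$ is complete.
\end{itemize}
\end{proposition}
\begin{proof}
$(i)$ Almost all terms of a null sequence lie in $U_{\beta,k}$, and $E_{\beta,k}$ is the algebraic dual of $F/U_{\beta,k}$. Any product of complete metric spaces is a Baire space.

$(ii)$ A functional $\lambda$ dominated by $\mP_\ff$ factors through \eqref{eq_eval}. Extending it linearly to $\K^{(\N)}$, we find scalars $c_j$ with $\lambda(x)=\sum_jc_jx(f_j)$. The series $\sum_jc_jf_j$ converges to some $f$ in the complete group $F$, and $\lambda(x)=x(f)$. Uniqueness holds because the subspaces $U_{\beta,k}$ have zero intersection.

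$(iii)$ If $Q$ is not dense, then $Q+U_{\beta,k}\ne F$ for some $\beta,k$. Hence a nonzero element of $E_{\beta,k}$ vanishes on $Q$.

$(iv)$ A Cauchy net in $E$ converges, uniformly on each null sequence, to a linear functional $x$ on $F$. Then $x$ is bounded on each null sequence $(f_j)_j$. Applying this to all sequences $(c_jf_j)_j$, we see that $x(f_j)=0$ for almost all $j$. So $\ker x$ is sequentially closed. If $x\ne0$, Theorem \ref{theorem_dense} shows that the hyperplane $\ker x$ is not dense. Then $\ker x+U_{\beta,k}\ne F$ for some $\beta,k$, which means that $x\in E_{\beta,k}$.
\end{proof}

\subsection{Barrelledness and a quotient of $E$}
We use the notion of barrelledness which does not refer to convexity (cf.\ \cite{AEK:78} and \cite[Proposition 3.11]{Garetto:09}).
\begin{definition}
\label{def_barrelled}
A topological vector space $(X,\tau_X)$ is \emph{$\mL$-barrelled} if every vector topology on $X$ with a base of $\tau_X$-closed neighborhoods is coarser than $\tau_X$.
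\end{definition}
A locally convex $\mL$-barrelled space is barrelled in the usual sense, since the barrels form a base of neighborhoods for a vector topology. Every Baire topological vector space is $\mL$-barrelled. Indeed, countably many multiples of a closed absorbent set $W$ cover the space, so $W$ has an interior point and $W-W$ is a neighborhood.

Let $\Sigma$ be the subspace of the product $\K^{\omega_1}$ formed by the functions with countable support, and let $\Sigma_\beta$ consist of those with support in $\beta$. An element of $E_{\beta,k}$ vanishes at $u_\xi$ for all $\xi\ge\beta$. Restriction to $M$ therefore defines a continuous linear map
\[
R:E\to\Sigma:\ x\mapsto(x(u_\xi))_{\xi<\omega_1}.
\]

\begin{theorem}
\label{theorem_barrelled}
The topology $\tau$ is the finest vector topology on $E$ for which all the inclusions $E_{\beta,k}\to E$ are continuous. The space $(E,\tau)$ is $\mL$-barrelled, and $R$ is surjective and open.
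\end{theorem}
Here $E_{\beta,k}$ carries the topology of pointwise convergence. Let $\tau'$ be the finest vector topology in question, so that $\tau\prec\tau'$, and let $H:=\ker R$. We first compare $\tau$ and $\tau'$ modulo $H$ and on $H$.

\begin{lemma}
\label{lemma_compare}
Let $W$ be a $\tau'$-neighborhood.
\begin{itemize}
\item[(i)] $R(W)$ is a neighborhood in $\Sigma$.
\item[(ii)] There is a $\tau$-neighborhood $V$ with $V\cap H\subseteq W$.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ For $z\in\Sigma_\beta$ define $J_\beta z\in E_{\beta,0}$ by
\[
(J_\beta z)(f):=\sum_{\xi<\beta}z(\xi)\,r_\beta(f)(\xi).
\]
The sum is finite, so $J_\beta:\Sigma_\beta\to E_{\beta,0}$ is continuous. Moreover $RJ_\beta z=z$. Thus $R(W)\cap\Sigma_\beta$ contains the neighborhood $J_\beta^{-1}(W)$ of $\Sigma_\beta$, for every $\beta$. Now apply Proposition \ref{prop_Sigma}$(i)$.

$(ii)$ If $x\in H\cap E_{\beta,k}$, then $x$ vanishes on $M$ and on $U_{\beta,k}$, and hence on $N_k$ by \eqref{eq_correct}. So every $x\in H$ is a finite sum $\sum_n\lambda_n\circ\pi_n$, where $\lambda_n$ is a linear functional on $G_n$.

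Choose $\tau'$-neighborhoods $W_n$ with $W_0+\dots+W_n\subseteq W$ for all $n$. The functionals $\lambda\circ\pi_n$ belong to $E_{0,n+1}$. Consequently there is a nonempty finite set $A_n\subseteq G_n$ such that $\lambda\circ\pi_n\in W_n$ whenever $|\lambda|\le1$ on $A_n$. Take $\alpha$ with $A_n\subseteq G_n^\alpha$ for all $n$, and put
\[
f_{n,a}:=\iota_n(a)-r_\alpha(\iota_n(a)),\qquad n\in\N,\ a\in A_n.
\]
By Example \ref{ex_elements} we have $f_{n,a}\in F^\alpha\cap U_{\alpha,n}$. Listed by increasing $n$, these elements form a null sequence $\ff$, by Proposition \ref{prop_F}$(iii)$. Let $x=\sum_n\lambda_n\circ\pi_n\in V_\ff\cap H$. Then $|\lambda_n(a)|=|x(f_{n,a})|\le1$ for $a\in A_n$. Hence $\lambda_n\circ\pi_n\in W_n$ for all $n$, and $x\in W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_barrelled}]
We use a standard three-space argument. Given a $\tau'$-neighborhood $W$, Lemma \ref{lemma_compare}$(ii)$ provides a $\tau$-neighborhood $V$ with $(V-V)\cap H\subseteq W$. By Lemma \ref{lemma_compare}$(i)$ and the $\tau$-continuity of $R$, the set $O:=R^{-1}(R(V\cap W))$ is a $\tau$-neighborhood. Any $x\in V\cap O$ can be written as $w+h$ with $w\in V\cap W$ and $h\in H$. Then $h\in(V-V)\cap H\subseteq W$. So $V\cap O\subseteq W+W$, which proves that $\tau=\tau'$. Lemma \ref{lemma_compare}$(i)$ shows that $R$ is open and surjective.

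Finally, let $\sigma$ be a vector topology with a base of $\tau$-closed neighborhoods. Each $E_{\beta,k}$ is a Baire space, hence $\mL$-barrelled, so its inclusion into $(E,\sigma)$ is continuous. Therefore $\sigma\prec\tau'=\tau$.
\end{proof}

\subsection{The closed graph theorem}
A linear map $T:X\to E$ is called \emph{nearly continuous} if $\overline{T^{-1}(V)}$ is a neighborhood in $X$ for every neighborhood $V$ in $E$. The sets $\overline{T^{-1}(V_\ff)}$ are barrels, and they form a base of neighborhoods for a vector topology on $X$. So near continuity is automatic when $X$ is $\mL$-barrelled or is a barrelled locally convex space.

\begin{theorem}
\label{theorem_closed}
Every nearly continuous linear map with closed graph from a topological vector space $X$ into $E$ is continuous.
\end{theorem}
As in Pt\'ak's theory, the theorem is a consequence of a minimality property of $\tau$.

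\begin{proposition}
\label{prop_minimal}
Let $\sigma\prec\tau$ be a Hausdorff vector topology on $E$ such that the $\sigma$-closure of every $\tau$-neighborhood is a $\sigma$-neighborhood. Then $\sigma=\tau$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop_E}$(ii)$ the dual of $(E,\sigma)$ is a linear subspace $Q$ of $F$. We begin by showing that $Q$ separates the points of $E$. Let $x_0\ne0$. Since $\sigma$ is Hausdorff and coarser than $\tau$, there is a null sequence $\ff$ such that $x_0$ is not in the $\sigma$-closure of $V_\ff$. This closure is an absolutely convex $\sigma$-neighborhood. Its gauge $\mQ$ is a $\sigma$-continuous seminorm with $\mQ(x_0)\ge1$. If $\K=\R$ or $\C$, the Hahn--Banach theorem gives a $\mQ$-bounded functional which is nonzero at $x_0$.

The same is true in the non-archimedean case. There $\mQ$ is ultrametric and vanishes on the kernel of \eqref{eq_eval}, so $E/\ker\mQ$ is a normed space of countable dimension. Let a functional be given on a finite dimensional, hence closed, subspace $D$ of this space, and let $v\notin D$ and $\eta>0$. Choose $v'\in v+D$ with $\Vert v'\Vert\le(1+\eta)\operatorname{dist}(v,D)$, and extend the functional by sending $v'$ to $0$. By the ultrametric inequality its norm grows at most by the factor $1+\eta$. Starting from the line through $x_0$ and using $\eta=2^{-j}$ at the $j$-th step, we obtain the required functional.

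By Proposition \ref{prop_E}$(iii)$, $Q$ is dense in $F$. Let $f\in F$. Theorem \ref{theorem_dense} provides $q_j\in Q$ with $q_j\to f$. Since $(f,q_0-f,q_1-f,\dots)$ is a null sequence, the set
\[
W:=\{x\in E:\ |x(q_j)|\le1\ \text{for all}\ j\}
\]
is a $\tau$-neighborhood. It is $\sigma$-closed, and therefore it is a $\sigma$-neighborhood. For each $x\in E$ we have $x(q_j)=x(f)$ for large $j$, so $|x(f)|\le1$ on $W$. Hence $f\in Q$.

We have shown that $Q=F$. Consequently every $V_\ff$ is $\sigma$-closed, and is thus a $\sigma$-neighborhood.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_closed}]
Let $T:X\to E$ be the map in question. Let $\sigma$ be the quotient topology on $E$ for the surjection $X\times E\to E:(u,v)\mapsto Tu+v$. A base of $\sigma$-neighborhoods is given by the sets $T(U)+V$, where $U$ and $V$ are neighborhoods in $X$ and $(E,\tau)$. Clearly $\sigma\prec\tau$, and $T:X\to(E,\sigma)$ is continuous. The kernel $\{(u,-Tu):u\in X\}$ of the surjection is closed, so $\sigma$ is Hausdorff.

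Given a $\tau$-neighborhood $V$, choose another one, $V'$, with $V'+V'\subseteq V$. The set $U:=\overline{T^{-1}(V')}$ is a neighborhood in $X$, and
\[
T(U)+V'\subseteq\overline{V'}^{\,\sigma}+V'\subseteq\overline{V}^{\,\sigma}.
\]
Proposition \ref{prop_minimal} now gives $\sigma=\tau$, and $T$ is continuous.
\end{proof}

\subsection{Failure of the open mapping theorem}
Let $Y$ be the space of all functions $\omega_1\setminus\{0\}\to\K$ which are constant outside a countable set, with the topology of pointwise convergence. Define
\[
\Theta:\Sigma\to Y,\qquad(\Theta z)(\xi):=z(\xi)-z(0).
\]
\begin{theorem}
\label{theorem_open}
The space $Y$ is a Hausdorff Baire space, and $\Theta$ is a continuous linear bijection whose inverse is discontinuous. The map $\Theta\circ R:E\to Y$ is continuous and surjective, but it is not open.
\end{theorem}
\begin{proof}
The countably supported functions form a proper dense subspace $Y_0$ of $Y$, which is isomorphic to $\Sigma$. By Proposition \ref{prop_Sigma}$(ii)$ the space $Y_0$ is Baire, and hence so is $Y$. The map $\Theta$ is continuous. It is bijective because $-z(0)$ is the value taken by $\Theta z$ outside a countable set. It sends the closed hyperplane $\{z:z(0)=0\}$ onto $Y_0$, so it is not a homeomorphism. Finally, $R$ is continuous and surjective, so if $\Theta\circ R$ were open then $\Theta$ would be open.
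\end{proof}

\section{Applications}
\label{section_appl}
\subsection{Applications to locally convex spaces: Pt\'ak's problem}
Let $\K=\R$ or $\C$ and let $X$ be a Hausdorff locally convex space. A linear subspace $Q$ of $X'$ is \emph{nearly closed} if $Q\cap V^\circ$ is $\sigma(X',X)$-closed for every neighborhood $V$ in $X$. The space $X$ is \emph{$B$-complete} if every nearly closed subspace of $X'$ is $\sigma(X',X)$-closed. It is \emph{$B_r$-complete} if every nearly closed and $\sigma(X',X)$-dense subspace equals $X'$. Every Hausdorff quotient of a $B$-complete space is $B$-complete, and in particular complete \cite{Ptak:58}, \cite[\S34]{Koethe:79}.

\begin{theorem}
\label{theorem_main}
For $\K=\R$ or $\C$, the space $E$ is a complete, nuclear, ultrabornological Montel space; in particular it is barrelled and reflexive. It is $B_r$-complete, but it has an incomplete Hausdorff quotient and is not $B$-complete.
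\end{theorem}
\begin{proof}
$E$ is complete and barrelled by Proposition \ref{prop_E} and Theorem \ref{theorem_barrelled}. The finest locally convex topology of $\K^{(\N)}$ is nuclear and is given by the seminorms $\sup_j|c_jt_j|$ with arbitrary scalars $c_j$. The maps \eqref{eq_eval} therefore embed $E$ topologically into a product of copies of $\K^{(\N)}$, and $E$ is nuclear. A complete barrelled nuclear space is a Montel space.

The cardinality of $F$ is at most $2^{\aleph_1}$, so each $E_{\beta,k}$ is a product of at most $2^{\aleph_1}$ lines. By the Mackey--Ulam theorem, a product of bornological spaces is bornological if the number of factors is smaller than every strongly inaccessible cardinal \cite[\S28.8]{Koethe:69}. By Theorem \ref{theorem_barrelled}, $E$ is the locally convex inductive limit of the spaces $E_{\beta,k}$. Hence it is bornological and, being complete, ultrabornological.

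Let $Q$ be a nearly closed and $\sigma(F,E)$-dense subspace of $E'=F$, and let $f\in F$. By Proposition \ref{prop_E}$(iii)$ and Theorem \ref{theorem_dense} there is a sequence $(q_j)_j$ in $Q$ converging to $f$ in $F$. This sequence is equicontinuous by the definition of $\tau$, and it converges to $f$ for $\sigma(F,E)$. So $f\in Q$, and $E$ is $B_r$-complete.

Finally, $E/H$ is isomorphic to $\Sigma$ by Theorem \ref{theorem_barrelled}. Since $\Sigma$ is a proper dense subspace of $\K^{\omega_1}$, it is not complete.
\end{proof}

A Hausdorff locally convex space is infra-s if and only if every linear map with closed graph from a barrelled space into it is continuous \cite[\S34.9]{Koethe:79}. For general topological vector spaces the same holds with $\mL$-barrelled domains \cite{AEK:78}. In both settings the Hausdorff quotients of an s-space are infra-s.

\begin{corollary}
\label{cor_s}
Both in the category of locally convex spaces and in that of topological vector spaces, $E$ is a barrelled infra-s space which is not an s-space. Its quotient $E/H$ fails the closed graph theorem even for locally convex Baire domains.
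\end{corollary}
\begin{proof}
By Theorems \ref{theorem_barrelled} and \ref{theorem_closed}, $E$ is barrelled and infra-s in both senses. By Theorem \ref{theorem_open}, the map $\Theta^{-1}:Y\to\Sigma\cong E/H$ has closed graph and is discontinuous.
\end{proof}

\begin{remark}
The space $E$ is not separable, since its quotient $\Sigma$ is not. We do not know whether a separable barrelled example exists in ZFC.
\end{remark}

\subsection{Applications to the theory of topological $\wt{\C}$-modules}
The ring $\wt{\C}$ consists of the complex nets $(a_\eps)_{\eps\in(0,1]}$ which are $O(\eps^b)$ for some $b\in\R$ as $\eps\to0$, modulo those which are $O(\eps^b)$ for every $b$. It is complete for the ultra-pseudo-norm
\[
|a|_\esp:=\inf\{\esp^{-b}:\ a_\eps=O(\eps^b)\}.
\]
We refer to \cite{Garetto:05} for locally convex $\wt{\C}$-modules. From \cite{Garetto:09} we use the following facts.
\begin{itemize}
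\item[(a)] A topological $\wt{\C}$-module is barrelled if and only if it satisfies the condition of Definition \ref{def_barrelled} for $\wt{\C}$-linear topologies (Proposition 3.11). In a barrelled module every closed, absolutely convex and absorbent set is a neighborhood.
\item[(b)] A Hausdorff topological $\wt{\C}$-module is infra-s if and only if every $\wt{\C}$-linear map with closed graph from a barrelled module into it is continuous (Theorem 3.21 and Proposition 3.23).
\item[(c)] By definition, an s-$\wt{\C}$-module is a Hausdorff module whose quotients by closed submodules are all infra-s (Definition 3.35).
\end{itemize}

\begin{theorem}
\label{theorem_module}
There exists a complete barrelled locally convex $\wt{\C}$-module which is infra-s and is not an s-$\wt{\C}$-module. It admits a continuous $\wt{\C}$-linear map onto a Hausdorff Baire $\wt{\C}$-module which is not open.
\end{theorem}
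We shall apply Section \ref{section_E} to a residue field of $\wt{\C}$. Such fields are Robinson's asymptotic fields (see \cite{Vernaeve:10}); we verify the properties that we need.

\begin{lemma}
\label{lemma_field}
There exist a field $\K$, complete for a nontrivial non-archimedean absolute value, and a surjective ring homomorphism $\kappa:\wt{\C}\to\K$ such that
\[
|c|=\inf\{|a|_\esp:\ \kappa(a)=c\}\qquad\text{for all}\ c\in\K.
\]
In particular $\kappa$ is continuous and open.
\end{lemma}
\begin{proof}
Let $\mU$ be a free ultrafilter on $\N\setminus\{0\}$, let $\eps_j:=\esp^{-j}$, and put $|a|_\mU:=\lim_\mU|a_{\eps_j}|^{1/j}$. This is a well-defined multiplicative ultrametric seminorm on $\wt{\C}$. It satisfies $|a|_\mU\le|a|_\esp$ and takes the value $\esp^{-1}$ at $[(\eps)_\eps]$. Let $\K$ be the quotient of $\wt{\C}$ by the ideal $\{a:|a|_\mU=0\}$, with the induced absolute value.

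Suppose that $0<t<|a|_\mU$. Consider the net equal to $1/a_{\eps_j}$ at those $\eps_j$ where $|a_{\eps_j}|\ge t^j$, and to $0$ elsewhere. It defines an inverse of $\kappa(a)$, so $\K$ is a field. Suppose instead that $t>|a|_\mU$. The net equal to $a_{\eps_j}$ at those $\eps_j$ where $|a_{\eps_j}|\le t^j$, and to $0$ elsewhere, defines $a'\in\wt{\C}$ with $\kappa(a')=\kappa(a)$ and $|a'|_\esp\le t$. This proves the formula. It follows that null sequences of $\K$ lift to null sequences of $\wt{\C}$, which are summable. Hence $\K$ is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_module}]
Construct $E$, $\Sigma$ and $Y$ over the field $\K$ of Lemma \ref{lemma_field}, and regard them as $\wt{\C}$-modules through $\kappa$. Since $\kappa$ is continuous, open and surjective, a topology on a $\K$-vector space is $\wt{\C}$-linear if and only if it is a $\K$-vector topology. By (a), the modules $E$ and $Y$ are barrelled. The sets $V_\ff$ are absorbent additive subgroups, stable under multiplication by every $a$ with $|a|_\esp\le1$. So $E$ is a locally convex $\wt{\C}$-module, and it is complete by Proposition \ref{prop_E}.

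Let $T$ be a $\wt{\C}$-linear map with closed graph from a barrelled $\wt{\C}$-module $X$ into $E$. By (a), the sets $\overline{T^{-1}(V_\ff)}$ are neighborhoods. The quotient topology $\sigma$ in the proof of Theorem \ref{theorem_closed} is a $\wt{\C}$-linear topology on $E$, and hence a $\K$-vector topology. That proof therefore applies unchanged and shows that $T$ is continuous. By (b), $E$ is infra-s.

On the other hand, $\Theta^{-1}:Y\to\Sigma\cong E/H$ has closed graph and is discontinuous. By (b) and (c), $E$ is not an s-$\wt{\C}$-module. The last assertion is Theorem \ref{theorem_open}.
\end{proof}

\section*{Appendix: paths of countable ordinals and the space $\Sigma$}
\setcounter{section}{1}
\renewcommand{\thesection}{\Alph{section}}
\setcounter{theorem}{0}
\setcounter{equation}{0}

The first proposition can be read off from the function $\rho$ of \cite{Todorcevic:87}. A direct recursion is enough for our purposes.
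\begin{proposition}
\label{prop_paths}
There are maps $p_n:\omega_1\setminus\{0\}\to\omega_1$, $n\in\N$, with $p_n(\beta)<\beta$, such that any $\alpha\le\beta$ lies on the $p_n$-path of $\beta$ for all large $n$.
\end{proposition}
\begin{proof}
We define $p_n(\beta)$ for all $n$ by recursion on $\beta$. If $\beta=\gamma+1$, we put $p_n(\beta)=\gamma$, and the assertion for $\beta$ follows from that for $\gamma$.

If $\beta$ is a limit ordinal, choose $\alpha_0<\alpha_1<\dots$ with supremum $\beta$. By the inductive hypothesis there are integers $0=n_0<n_1<\dots$ such that $\alpha_0,\dots,\alpha_k$ lie on the $p_n$-path of $\alpha_k$ for all $n\ge n_k$. Put $p_n(\beta)=\alpha_k$ for $n_k\le n<n_{k+1}$. Given $\alpha<\beta$, take $j$ with $\alpha\le\alpha_j$. For $n\ge n_j$ the $p_n$-path of $\beta$ passes through $\alpha_j$. For large $n$ it then passes through $\alpha$ as well.
\end{proof}

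In the second proposition $\K$ is a complete valued field as in Section \ref{section_E}.
\begin{proposition}
\label{prop_Sigma}
\leavevmode
\begin{itemize}
\item[(i)] Let $D\subseteq\Sigma$. If $D\cap\Sigma_\beta$ is a neighborhood in $\Sigma_\beta$ for every $\beta$, then $D$ is a neighborhood in $\Sigma$.
\item[(ii)] $\Sigma$ is a Baire space.
\end{itemize}
\end{proposition}
\begin{proof}
$(i)$ Suppose that $D$ is not a neighborhood. For each finite $A\subseteq\omega_1$ and $k\ge1$ choose $z_{A,k}\in\Sigma\setminus D$ with $|z_{A,k}|<1/k$ on $A$. By closing off there is $\beta$ such that $z_{A,k}\in\Sigma_\beta$ for all finite $A\subseteq\beta$ and all $k$. Then $D\cap\Sigma_\beta$ is not a neighborhood in $\Sigma_\beta$.

$(ii)$ Let $O$ be a nonempty open set and let $O_j$, $j\in\N$, be dense open sets. Choose recursively points $z_j\in\Sigma$, increasing finite sets $A_j\subseteq\omega_1$ and positive numbers $\eta_j\to0$ such that the boxes
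\[
K_j:=\{z\in\Sigma:\ |z(\xi)-z_j(\xi)|\le\eta_j\ \text{for all}\ \xi\in A_j\}
\]
decrease and satisfy $K_j\subseteq O\cap O_j$. For $\xi$ in the countable set $\bigcup_jA_j$ the sequence $(z_j(\xi))_j$ is Cauchy; let $z(\xi)$ be its limit. Put $z(\xi)=0$ for all other $\xi$. Then $z\in\bigcap_jK_j\subseteq O\cap\bigcap_jO_j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adasch:70}
N.~Adasch.
\newblock Tonnelierte R\"aume und zwei S\"atze von Banach.
\newblock {\em Math. Ann.}, 186:209--214, 1970.

\bibitem{AEK:78}
N.~Adasch, B.~Ernst, and D.~Keim.
\newblock {\em Topological Vector Spaces}.
\newblock Lecture Notes in Math. 639. Springer, Berlin, 1978.

\bibitem{BLH:25}
J.~Bergfalk and C.~Lambie-Hanson.
\newblock Infinitary combinatorics in condensed math and strong homology.
\newblock arXiv:2412.19605.

\bibitem{Garetto:05}
C.~Garetto.
\newblock Topological structures in Colombeau algebras: topological $\wt{\C}$-modules and duality theory.
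\newblock {\em Acta Appl. Math.}, 88(1):81--123, 2005.

\bibitem{Garetto:09}
C.~Garetto.
\newblock Closed graph and open mapping theorems for topological $\wt{\C}$-modules and applications.
\newblock {\em Math. Nachr.}, 282:1159--1188, 2009. Statement numbers refer to arXiv:math/0608087.

\bibitem{Komura:62}
Y.~K\=omura.
\newblock On linear topological spaces.
\newblock {\em Kumamoto J. Sci. Ser. A}, 5:148--157, 1962.

\bibitem{Koethe:69}
G.~K\"othe.
\newblock {\em Topological Vector Spaces I}.
\newblock Springer, New York, 1969.

\bibitem{Koethe:79}
G.~K\"othe.
\newblock {\em Topological Vector Spaces II}.
\newblock Springer, New York, 1979.

\bibitem{PCB:87}
P.~P\'erez Carreras and J.~Bonet.
\newblock {\em Barrelled Locally Convex Spaces}.
\newblock North-Holland Math. Studies 131. North-Holland, Amsterdam, 1987.

\bibitem{Prasolov:05}
A.~V. Prasolov.
\newblock Non-additivity of strong homology.
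\newblock {\em Topology Appl.}, 153:493--527, 2005.

\bibitem{Ptak:58}
V.~Pt\'ak.
\newblock Completeness and the open mapping theorem.
\newblock {\em Bull. Soc. Math. France}, 86:41--74, 1958.

\bibitem{Todorcevic:87}
S.~Todorcevic.
\newblock Partitioning pairs of countable ordinals.
\newblock {\em Acta Math.}, 159:261--294, 1987.

\bibitem{Valdivia:71}
M.~Valdivia.
\newblock Sobre el teorema de la gr\'afica cerrada.
\newblock {\em Collect. Math.}, 22:51--72, 1971.

\bibitem{Valdivia:75}
M.~Valdivia.
\newblock On $B_r$-completeness.
\newblock {\em Ann. Inst. Fourier}, 25(2):235--248, 1975.

\bibitem{Valdivia:77}
M.~Valdivia.
\newblock The space $\mathcal{D}(\Omega)$ is not $B_r$-complete.
\newblock {\em Ann. Inst. Fourier}, 27(4):29--43, 1977.

\bibitem{Valdivia:84}
M.~Valdivia.
\newblock $B_r$-complete spaces which are not $B$-complete.
\newblock {\em Math. Z.}, 185:253--259, 1984.

\bibitem{Vernaeve:10}
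H.~Vernaeve.
\newblock Ideals in the ring of Colombeau generalized numbers.
\newblock {\em Comm. Algebra}, 38:2199--2228, 2010.

\end{thebibliography}
\end{document}
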